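# Kerr lattices with a void: localized modes at all frequencies and exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Kerr waveguide array with one linear ("void") guide, a system previously explored numerically. We prove that at every propagation constant above the band there is exactly one symmetric positive mode that decreases away from the two neighbors of the void. It never bifurcates and is always unstable. Every positive mode with more than one hump is also unstable. At every power, the symmetric family fixes the exact energy needed to move the majority of the light across the void. The 1-dip dark soliton, reported to be stable for $\lambda/V\gtrsim97$, is unstable on the infinite lattice for all $\lambda/V\ge2$. On a large ring of $N$ guides its threshold is $N-3+O(1/N)$. For wide pulses we derive the critical momentum and the trapping length, and prove that some kick traps the pulse forever.

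## I. Introduction

A single defect changes the way a nonlinear lattice stores and transports light. For the discrete nonlinear Schrödinger equation with a linear defect, Palmero et al. [1] computed the pinned modes and their bifurcations, and found that a repulsive defect acts on moving solitons as a barrier. Trapping at defects was also simulated in Ref. [2].

Rigorous work has mostly relied on a small parameter or on explicit solutions. At weak coupling, the unstable eigenvalues of bright and dark solitons can be counted from their sign patterns [3,4]. In the continuum, the symmetric state on a repulsive delta potential is explicit and unstable [5]. Holmer and Zworski [6] proved that a slow continuum soliton obeys Newton's law near a delta potential of small strength $q$, for times of order $|q|^{-1/2}\log(1/|q|)$.

Mejía-Cortés, Cardona, Sukhorukov and Molina [7] considered a different defect, a guide with no nonlinearity. Their computations gave localized modes beside the void, an unstable mode symmetric about it, and several dark solitons. They also found a critical momentum separating reflected from transmitted pulses, a problem pursued numerically in Ref. [8]. We know of no proofs of these findings.

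In this work we treat the void lattice analytically. The main results, Theorems 1, 2 and 5, need no small parameter. They give existence, uniqueness and instability of the symmetric mode at all frequencies, extend the instability to all multi-humped positive modes, and identify the exact energy barrier of the void. Theorem 4 corrects the reported stability of the simplest dark soliton. Theorem 6 gives the scattering law for wide pulses, including trapping over an infinite distance.

## II. The model

We scale the coupling $V$ and the Kerr coefficient to one and place the void at $n=0$:

$$i\frac{dE_n}{dz}+E_{n+1}+E_{n-1}+\chi_n|E_n|^2E_n=0,\qquad \chi_n=1-\delta_{n,0}.\tag{1}$$

The power $P=\sum|E_n|^2$ and the Hamiltonian $H=K-U/2$ are conserved, where

$$K=-2\,\mathrm{Re}\sum \bar E_nE_{n+1},\qquad U=\sum\chi_n|E_n|^4 .$$

A mode is a solution $E_n=e^{i\lambda z}C_n$ with $C$ real, so that

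$$C_{n+1}+C_{n-1}=(\lambda-\chi_nC_n^2)C_n.\tag{2}$$

Localized modes have $C\in\ell^2$, and we take $\lambda>2$. A perturbation $e^{i\lambda z}(\xi+i\eta)$ obeys $\xi_z=L_-\eta$, $\eta_z=-L_+\xi$, with

$$L_\pm=\lambda-T-(2\pm1)\chi C^2,\qquad (Tf)_n=f_{n+1}+f_{n-1}.$$

The *index* of a self-adjoint operator is the dimension of its negative spectral subspace. We use a standard instability criterion (compare Ref. [9]). Let $A\ge0$ and $B$ be bounded and self-adjoint. Suppose that $B$ has finite index and is negative definite on a $j$-dimensional subspace of the range of $A^{1/2}$. Then $A^{1/2}BA^{1/2}$, and hence $AB$, has at least $j$ negative eigenvalues. An eigenvalue $-g^2$ of $L_\mp L_\pm$ gives a perturbation growing as $e^{gz}$.

## III. Localized modes

The void cannot be a local maximum of a positive mode, because $C_0=(C_1+C_{-1})/\lambda$. Call $m\neq0$ a *hump* if $C_m$ is at least as large as its neighbor toward the void and strictly larger than its other neighbor. Each local maximum gives a hump.

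**Theorem 1.** *If a positive localized mode has $\nu$ humps, then $L_+$ has index at least $\nu$, and there are at least $\nu-1$ real unstable eigenvalues.*

*Proof.* Put $d_n=C_n-C_{n+1}$. Subtracting Eq. (2) at consecutive sites gives

$$(L_+d)_n=-d_n^2(2C_n+C_{n+1}),\qquad n\ge1 .$$

For a hump $m\geq1$, let $[m,m']$ be the maximal interval, possibly infinite, on which $d_n>0$. Let $f$ equal $d$ there and zero elsewhere. Since $d_{m-1}\le0$ and $d_{m'+1}\le 0$,

$$\langle f,L_+f\rangle=\sum_{n=m}^{m'}d_n(L_+d)_n+d_md_{m-1}+d_{m'}d_{m'+1}<0 .$$

The last term is absent if $m'=\infty$. Humps with $m\le-1$ are treated by reflection. Different humps give supports that neither overlap nor touch, so $L_+$ is negative definite on a space of dimension $\nu$.

Because $C>0$ and $L_-C=0$, we have $L_-\ge0$ with range $C^\perp$. The criterion of Sec. II applies with $j=\nu-1$. ∎

**Theorem 2.** *For every $\lambda>2$ there is exactly one even positive localized mode $S$ with $S_1\ge S_2\ge\cdots$. It has the following properties.*

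1. *$S_1>S_0>S_2>S_3>\cdots$.*
2. *With $J(\lambda)=H(S)+\lambda P(S)=U(S)/2$, every even field satisfies*
$$(K+\lambda P)^2\ge 2J(\lambda)\,U.\tag{3}$$
3. *$L_+$ is invertible and has exactly two negative eigenvalues, one of each parity. The family is smooth in $\lambda$, and no branch bifurcates from it.*
4. *$S$ is unstable, through a real eigenvalue with an odd eigenvector.*

*Proof.* Write $\lambda=2\cosh\kappa$ and $\rho=2/\lambda$. Even modes correspond to decaying solutions of

$$u_{n+1}+u_{n-1}=(\lambda-u_n^2)u_n\tag{4}$$

for $n\ge1$, with $u_0=\rho u_1$. For such a solution put $a=u_1^2$ and $s=u_2/u_1$. Equation (4) at $n=1$ reads

$$a=\lambda-\rho-s.\tag{5}$$

*Step 1: a minimizer exists.* For an even field let $v_n=|E_n|$, $n\ge1$. Minimizing over $E_0$ gives $K+\lambda P\ge2q(v)$, where

$$q(v)=\lambda\sum_{n\ge1} v_n^2-2\sum_{n\ge1} v_nv_{n+1}-\rho v_1^2\ \ge\ (\lambda-2)\|v\|_2^2 .$$

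Equality holds in $K+\lambda P\ge2q(v)$ when $E\ge0$ and $E_0=\rho E_1$. We therefore minimize $\mathcal R(v)=q(v)/\|v\|_4^2$, and call the infimum $\mathcal R_*$.

If a decaying $u$ solves Eq. (4) for $n\ge m$, its tail $v=(u_m,u_{m+1},\dots)$ has

$$\mathcal R(v)=\frac{b+c}{\sqrt b},\qquad b=\sum_{n\ge m}u_n^4,\qquad c=u_m(u_{m-1}-\rho u_m).\tag{6}$$

Let $\mathcal R_\infty$ be the infimum of the corresponding quotient on the whole homogeneous chain. By the usual concentration-compactness argument, it is attained by a positive solution of Eq. (4) on $\mathbb Z$ with $\sum u_n^4=\mathcal R_\infty^2$. Far along its left tail $u_{m-1}/u_m\to e^{-\kappa}<\rho$, so $c<0$. Equation (6) then gives $\mathcal R_*<\mathcal R_\infty$.

Take a minimizing sequence with $\|v\|_4=1$, and let $\theta$ be the value of $\|\cdot\|_4^4$ at a weak limit. Both $q$ and $\|\cdot\|_4^4$ split asymptotically between the limit and the remainder (the Brezis–Lieb lemma). The remainder tends to zero at the boundary. Hence

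$$\mathcal R_*\ge\sqrt\theta\,\mathcal R_*+\sqrt{1-\theta}\,\mathcal R_\infty,$$

which forces $\theta=1$. After taking moduli and rescaling, the limit is an even positive mode $u$ for which inequality (3) holds. Its second variation is nonnegative on even sequences orthogonal to $\chi u^3$, and $L_+u=-2\chi u^3$. So $L_+$ has index one on even sequences.

*Step 2: the minimizer decreases.* Use Eq. (6) with $m=2$, so that $c=asy$ with $y=1-\rho s$. Minimality gives $(b+c)/\sqrt b\ge\sqrt{a^2+b}$. Therefore $y>0$ and, since $b\ge a^2s^4$,

$$a^2\le2c+c^2/b\le 2asy+y^2/s^2 .$$

Suppose $s\ge1$. Then $a\le y(s+\sqrt{s^2+1})\le y(2s+1)$. On the other hand, with $\sigma=1/\rho>s$, Eq. (5) gives

$$a=(\sigma-s)+(\sigma-1)(1+1/\sigma)\ge(\sigma-s)(2+1/\sigma)=y(2\sigma+1).$$

This contradiction shows $s<1$, so $n=1$ is a hump. A second hump on $n\ge1$ would give two even negative directions, by the proof of Theorem 1. Hence $u$ decreases on $n\ge1$.

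*Step 3: shooting from infinity.* By the stable manifold theorem, the eventually positive decaying solutions of Eq. (4) form a smooth family $u(t)$, $t>0$, with $u_n\sim te^{-\kappa n}$. The derivative $\varphi=\partial_tu\sim e^{-\kappa n}$ solves $(L_+\varphi)_n=0$ for $n\ge1$.

Call $t$ *admissible* if $u_1\ge u_2\ge\cdots$. Put $e_n=u_{n-1}-u_n$. For admissible $t$ we have $e_n>0$ for $n\ge3$. Indeed, $u_{n-1}=u_n$ would imply $u_{n-2}=u_{n+1}$, and the sequence would be constant.

For $n\ge2$ one finds $(L_+e)_n=e_n^2(u_{n-1}+2u_n)$. Summation by parts gives

$$\varphi_je_{j+1}-\varphi_{j+1}e_j=\sum_{n>j}\varphi_ne_n^2(u_{n-1}+2u_n),\qquad j\ge1,\tag{7}$$

$$\varphi_ju_{j+1}-\varphi_{j+1}u_j=-2\sum_{n>j}\varphi_nu_n^3,\qquad j\ge0.\tag{8}$$

Downward induction in Eq. (7) shows that $\varphi_n>0$ for all $n\ge2$. By Eq. (8), each ratio $u_j/u_{j+1}$ with $j\ge1$ has a negative $t$-derivative. The far tail decreases for all nearby $t$, so admissibility survives a small decrease of $t$. It is also a closed condition. The admissible values therefore form an interval.

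Uniqueness now follows if $u_0/u_1-\rho$ has a negative derivative at each admissible zero, that is, if

$$\varphi_0-\rho\varphi_1<0.\tag{9}$$

*Step 4: at such a zero, $s<\rho$.* The quantity $I_n=\lambda u_nu_{n+1}-u_n^2-u_{n+1}^2$ satisfies $I_{n-1}-I_n=u_n^3(u_{n-1}-u_{n+1})$. Thus

$$u_1^2u_2^2=\sum_{n\ge2}u_n^2(u_{n-1}^2-u_{n+1}^2)=\sum_{n\ge2}(\lambda-u_n^2)(I_{n-1}-I_n)>(\rho+s)I_1 .$$

We also have $I_0=a(1-\rho^2)$ and $I_0=I_1+a^2(\rho-s)$. Together these give

$$1-\rho^2<a\Big(\frac{s^2}{\rho+s}+\rho-s\Big)=\frac{a\rho^2}{\rho+s}.$$

By Eq. (5), this is $\rho+s<\lambda\rho^2=2\rho$. So $s<\rho$, which also proves property 1.

*Step 5: proof of inequality (9).* If $\varphi_1\ge0$, it follows from Eq. (8) with $j=0$. Otherwise put $x=-\varphi_1/\varphi_2>0$. The linearized equation at $n=1$ gives

$$\varphi_0-\rho\varphi_1=-\varphi_2\,[1-(2a-s)x].$$

Let $\mu=(1-s)(1+2s)$. Keeping only the first term of the sum in Eq. (7) with $j=1$, we obtain

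$$x<\frac{1-\rho}{1-s}-a\mu<1-a\mu .$$

If $s\le4/5$, then $\mu\ge13/25$, and $(2a-s)x<2a(1-a\mu)\le1/(2\mu)<1$.

If $s>4/5$, then $\rho>4/5$, and Eq. (5) gives $a<9/10$. Hence $2a-s<1$, and again $(2a-s)x<1$.

This proves inequality (9) and uniqueness. In particular, the minimizer of Step 1 is $S$.

*Step 6: the spectrum.* An even kernel element of $L_+$ would be proportional to $\varphi$ on $n\ge0$ and would satisfy $\varphi_0=\rho\varphi_1$. Inequality (9) excludes this. The second even min-max level is therefore positive.

On odd sequences, the quadratic form of $L_+$ coincides with the even form restricted to $f_0=0$. So the second odd level is positive too. The first odd level is negative, because of the humps at $\pm1$. Hence $L_+$ is invertible with index two.

Since $\ker L_-$ is spanned by $S$, no branch bifurcates. The shooting zero is simple and the inequalities in property 1 are strict, so $S$ is smooth in $\lambda$. Finally, $L_-$ is positive definite on odd sequences, and the criterion of Sec. II gives property 4. ∎

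By Theorem 1, a stable positive mode has a single hump, which lies to one side of the void. For completeness, a routine variational argument confirms the simplest such mode of Ref. [7] in an explicit range.

**Proposition 3.** *For $P>8$, the minimizers of $H$ at power $P$ subject to $|E_1|^2\ge P/2$ form a nonempty, compact, orbitally stable set of single-humped modes peaked at $n=1$.*

*Proof.* The infimum $H_1$ is at most $-P^2/2$, which is less than $-2P-P^2/4$. In contrast, $H\ge-2P-P^2/4$ whenever $|E_1|^2=P/2$.

Suppose a minimizing sequence loses power $\mu\le P/2$ in its weak limit $E$. The lost part has energy at least $-2\mu-\mu^2/2$. Scaling $E$ up to power $P$ shows that $H(E)\ge(1-\mu/P)H_1$. If $\mu>0$, these bounds give $H_1\ge-2P-P\mu/2$, a contradiction.

So minimizing sequences are precompact, and the inequality constraint is inactive at their limits. Conservation of $P$ and $H$ gives stability [10]. A minimizer is positive up to a phase and has $\lambda P=U/2-H>2P$. Its operator $L_+$ has index at most one, so it has one hump. ∎

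## IV. Extended modes

On a staggered background, $C_n=(-1)^nu_n$, Eq. (2) becomes

$$u_{n+1}+u_{n-1}=(\chi_nu_n^2-\lambda)u_n.$$

By a *1-dip soliton* we mean a bounded even solution with $u_n>0$ for $n\ne0$. At the void, $u_0=-2u_1/\lambda$. We consider the infinite lattice and rings of $N=2M\ge6$ sites.

For $\lambda\ge2$ such a solution exists, by monotone iteration on $n\geq1$ between the constant subsolution $\sqrt{\lambda+1-2/\lambda}$ and the constant supersolution $\sqrt{\lambda+2}$.

**Theorem 4.** *Let $\lambda\ge2$. On the infinite lattice a 1-dip soliton always has a real unstable eigenvalue. On the ring it is*

- *unstable if $\lambda+1/(\lambda-1)<N-3$;*
- *spectrally stable if $\lambda-3/(\lambda+1)>N-3$ and $\lambda\ge60$.*

*Proof.* The equation gives $u_n^2\geq\lambda-2/\lambda\geq1$ for $n\neq0$. Evaluating it at, or arbitrarily near, the extreme values of $u$ then gives

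$$\lambda+1-2/\lambda\le u_n^2\le\lambda+2,\qquad n\ne0.\tag{10}$$

Hence $u$ is concave on $n\ge1$, and so nondecreasing for $1\le n\le M$.

After staggering, the stability problem is governed by $\mathcal L_-\mathcal L_+$, where $\mathcal L_\pm=(2\pm1)\chi u^2-\lambda-T$. By Eq. (10), $\mathcal L_+\ge2$ on sequences with $f_0=0$. Its diagonal entry at the void is $-\lambda$. So $\mathcal L_+$ is invertible with index one, and is positive on odd sequences.

Since $\mathcal L_-u=0$, the substitution $f=u\zeta$ gives

$$\langle f,\mathcal L_-f\rangle=\sum_n u_nu_{n+1}(\zeta_{n+1}-\zeta_n)^2 .$$

Only the two bonds at the void have negative weight, equal to $-2u_1^2/\lambda$. On the ring, the even sector therefore has index one. In the odd sector $\zeta_0=\zeta_M=0$. By the Cauchy–Schwarz inequality, its index is one if

$$\Gamma=\frac2\lambda\sum_{n=1}^{M-1}\frac{u_1^2}{u_nu_{n+1}}>1,$$

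and zero otherwise. When $\Gamma>1$, the criterion of Sec. II with $A=\mathcal L_+$ gives a real instability. On the infinite lattice $\Gamma=\infty$. On the ring, Eq. (10) gives $\Gamma\ge(N-2)(\lambda-1)/\lambda^2$, which exceeds one under the first condition.

For an upper bound on $\Gamma$, put $x=u_1/u_2$. Equation (10) gives $x^2\ge1-1/\lambda$, so $x\ge1-1/\lambda$ and $1/x\le1+1/\lambda$. The equations at $n=1,2$ then give $u_1^2\le\lambda+1-1/\lambda$ and $u_2^2\ge\lambda+2-1/\lambda$. Thus $x^2\le(\lambda+1)/(\lambda+2)$, and

$$\Gamma\le\frac2\lambda\Big[1+(M-2)\frac{\lambda+1}{\lambda+2}\Big].$$

Under the second condition this is below one, so $\mathcal L_-$ has total index one.

It remains to exclude all other instabilities. Let $\Pi$ project onto the void site. Then $\mathcal L_-=-\lambda\Pi+B$ with $\|B\|\le4$, and $\|\mathcal L_+\|\le2\lambda+8$. For $\lambda\ge60$,

$$\|\mathcal L_-\mathcal L_+-\lambda^2\Pi\|=\|\lambda\Pi T+B\mathcal L_+\|\le\sqrt2\lambda+8\lambda+32\le\lambda^2/6 .$$

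So $\mathcal L_-\mathcal L_+$ has a simple real eigenvalue $\Omega^2\ge5\lambda^2/6$. Its eigenvector $\xi=\delta_0+w$, with $w_0=0$, satisfies $\|w\|\le\|\xi\|/5$. Hence $\|w\|^2\le1/24$, and

$$\langle\xi,\mathcal L_+\xi\rangle\le-\lambda+1+(2\lambda+8)/24<0 .$$

The forms of $\mathcal L_+$ and $\mathcal L_+\mathcal L_-\mathcal L_+$ both have index one and are negative on $\xi$. Both split between $\xi$ and the invariant subspace $(\mathcal L_+\xi)^\perp$. On that subspace the first is therefore an inner product, for which $\mathcal L_-\mathcal L_+$ is self-adjoint and nonnegative. All eigenvalues of the linearization are imaginary. ∎

For $N=100$, the soliton is unstable for $2\le\lambda\le96.98$ and stable for $\lambda\ge97.04$. Reference [7] quotes $N=100$ for its stability spectra and reports a threshold near $97$. It does not state its boundary conditions, but this agreement indicates that its threshold measures the size of a ring.

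The instability on the infinite lattice parallels the weak-coupling result of Ref. [4] for a hole in a homogeneous chain. Finite-size stabilization of oscillatory instabilities of dark solitons was found in Ref. [11].

## V. Pulse transmission

We first determine the barrier presented by the void, at any power and for any pulse shape. Let $D=\sum_{n>0}|E_n|^2-\sum_{n<0}|E_n|^2$.

**Theorem 5.** *For every $P>0$, the minimum*

$$H_b(P)=\min_{\lambda>2}\,[J(\lambda)-\lambda P]$$

*is attained, and equals the energy of a symmetric mode $S$ of power $P$. If a solution of power $P$ has $H<H_b(P)$, then $D(z)$ never vanishes. There are solutions of power $P$, with $H$ arbitrarily close to $H_b(P)$, for which $D$ changes sign.*

*Proof.* We use the duality between action and energy of Ref. [12]. The bound $K+\lambda P\ge(\lambda-2)\sqrt U$, applied to $S$, gives $J\ge(\lambda-2)^2/2$. Inserting $e^{-\kappa|n|}$ in inequality (3) gives $J=O(\kappa^3)=o(\lambda-2)$ as $\lambda\to2$.

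So the minimum is attained, and $H_b<-2P$. Since $J'(\lambda)=P(S)$, the minimizing mode has power $P$ and energy $H_b$.

Take an even field of power $P$ and set $\lambda=(U-K)/P$. If $\lambda\le2$, then $H\ge K/2-P\ge-2P>H_b$. If $\lambda>2$, inequality (3) gives $U/2\ge J(\lambda)$, so $H=U/2-\lambda P\ge H_b$.

Now take any field with $D=0$. The even extensions of its two halves both have power $P$, and its energy is the mean of their energies. Thus $H\ge H_b$, and conservation of $H$ gives the second assertion.

Finally, the field $S_ne^{i\epsilon\,\mathrm{sgn}\,n}$ has $D=0$, $dD/dz=4S_0S_1\sin\epsilon$ and $H=H_b+4S_0S_1(1-\cos\epsilon)$. Letting $\epsilon$ be small gives the last assertion. ∎

Fields with $H<H_b$ exist at every power, because $L_+$ has index two at $S$.

Energy alone does not decide whether a given pulse crosses. For wide pulses we can decide this. Let $h$ be the inverse width and put $E_n=he^{2iz}\psi(hn,h^2z)$. On the grid $h\mathbb Z$ we use

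$$(f_1,f_2)=h\sum f_1f_2,\qquad \|f\|^2=h\sum(|f|^2+|\nabla f|^2)\ \ge\ \sup|f|^2,$$

where $\nabla$ is the forward difference quotient.

Let $Q=\sqrt2\,\mathrm{sech}\,x$ and fix $0<X_0<R$. We launch $E_n(0)=h\Phi(hn)e^{ikn}$, where $\Phi$ is real and $\|\Phi-Q(\cdot+X_0)\|\le C_0h$. Define

$$G(X)=\tanh X\,\sqrt{\tfrac12(1+\mathrm{sech}^2X)},\qquad k_c=h^{3/2}G(X_0).$$

All constants below depend only on $X_0$, $R$ and $C_0$.

**Theorem 6.** *For small $h$ and $0\le k\le2k_c$, the solution has for all $z\ge0$ the form*

$$\psi=e^{i(\theta+vy)}[Q(y)+w],\qquad y=x-X,\qquad\|w\|=O(\sqrt h).$$

*Let $z_*\le\infty$ be the first distance at which $|X|=R$. Then $\|w\|=O(h)$ for $z<z_*$, and there is a constant $C$ such that:*

1. *If $k\le(1-Ch)k_c$, the pulse is reflected: $X(z_*)=-R$, and $X<0$ for all $z\geq0$.*
2. *If $k\ge(1+Ch)k_c$, the pulse is transmitted: $X(z_*)=R$.*
3. *In both cases $z_*=\tfrac12h^{-5/2}\big[\log(k_c/|k-k_c|)+O(1)\big]$.*
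4. *For at least one $k$ in between, $z_*=\infty$. The center $X/h$ then stays within $C$ sites of the void for all $z\ge Ch^{-5/2}\log(1/h)$.*

For a distant launch and peak amplitude $A=\sqrt2h$, the critical momentum is thus $k_c\simeq2^{-5/4}A^{3/2}$.

*Proof.* The first two steps adapt the method of Refs. [6,13] to the lattice. The third removes the restriction on the propagation distance.

*Step 1: modulation equations.* Write $t=h^2z$ and $w=w_1+iw_2$, and impose

$$(w_1,yQ)=(w_2,Q)=(w_2,Q')=0.$$

Grid sums of the smooth decaying functions used here equal their integrals up to $O(h^2)$. In particular, $(Q,Q)=4$ and $(Q',yQ)=-2$ to that order. The implicit function theorem therefore determines $C^1$ functions $X,v,\theta$ while $\|w\|$ is below a small constant and $v^2\le4h$. We assume these two bounds for now. Initially $X=-X_0+O(h)$, $v=k/h$ and $\|w\|=O(h)$.

Put $\gamma=\theta_t-vX_t+v^2-1$, $\varepsilon=\|w\|^2+h^2$ and $\ell_\pm=-\partial_y^2+1-(2\pm1)Q^2$. With $\nabla_c$ the central difference quotient, Eq. (1) becomes

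$$i(w_t+2v\nabla_cw)-i(X_t-2v)Q'-(\gamma+v_ty)(Q+w)-\ell_+w_1-i\ell_-w_2-\delta_{x,0}Q^3=O(\varepsilon).$$

This holds in scalar products with $yQ$, $Q'$ and $Q$, with $\ell_\pm$ acting on the test function.

Test the imaginary part with $yQ$, and the real part with $Q'$ and $Q$. Differentiating the constraints shows that the first term contributes $O(|X_t-2v|\,\|w\|+h^2)$. We also have $\ell_-(yQ)=-2Q'$ and $\ell_+Q'=0$.

Let $W=Q^4/2$ and $\mu=|X_t-2v|+|v_t|+|\gamma|$. The three tests give

$$|X_t-2v|+|v_t+\tfrac h4W'(X)|=O\big(\varepsilon+\mu(\|w\|+h^2)\big),\qquad \gamma=O\big(\|w\|+h+\mu(\|w\|+h^2)\big).$$

Hence $\mu=O(\|w\|+h)$, and

$$X_t=2v+O(\varepsilon),\qquad v_t=-\tfrac h4W'(X)+O(\varepsilon).\tag{11}$$

*Step 2: energy.* Conservation of power gives $h\sum|\psi|^2=4+O(h)$, and hence $(w_1,Q)=O(h+\|w\|^2)$. The quantity $\mathcal J=\|\psi\|^2-\frac h2\sum\chi|\psi|^4$ is also conserved. Expanding it, and using $(w_2,Q')=0$, we get

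$$\mathcal J=\tfrac83+4v^2+hW(X)+\mathcal Q(w)+O(h^2+h\|w\|+\sqrt h\|w\|^2+\|w\|^3),$$

where $\mathcal Q(w)=\|w\|^2-(Q^2,3w_1^2+w_2^2)$.

Weinstein's estimate [13] states that the continuum version of $\mathcal Q$ is coercive in $H^1(\mathbb R)$ when $w_1\perp Q,yQ$ and $w_2\perp Q$. Apply it to the piecewise linear interpolant of $w$. Interpolation changes the quadratic terms by $O(h\|w\|^2)$ and the constraints by $O(h\|w\|)$. It follows that $\mathcal Q(w)\ge c\|w\|^2-O(h^2)$ for some $c>0$.

For a large constant $C_1$, define $r$ by

$$hr=\mathcal J-\tfrac83-4v^2-hW(X)+C_1h^2 .$$

Then $hr$ is bounded above and below by positive multiples of $\varepsilon$. With $p=v/\sqrt h$ and $p_0=k/h^{3/2}$,

$$4p^2+W(X)+r=\text{const}=4p_0^2+W(X_0)+O(h)\le 11.\tag{12}$$

This gives $v^2<3h$ and $\|w\|=O(\sqrt h)$. The bounds assumed in Step 1 therefore hold for all $z\geq0$.

*Step 3: control near the barrier top.* Put $\tau=\sqrt h\,t$, $\alpha=p+G(X)$ and $\beta=p-G(X)$. Since $W=2-4G^2$, Eqs. (11) and (12) give

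$$\dot\alpha=2G'(X)\alpha+O(r),\qquad\dot\beta=-2G'(X)\beta+O(r),\qquad r+4\alpha\beta=\text{const}.\tag{13}$$

Consequently $|\dot r|=O((|\alpha|+|\beta|)r)$. Both $\alpha$ and $\beta$ are bounded, and $2G'\ge\nu>0$ before the exit time $\tau_*$.

Suppose that $r\le bh$ on an interval $[0,\tau_1]$ with $\tau_1\le\tau_*$. Integrating $\beta$ forward and $\alpha$ backward gives

$$|\alpha|+|\beta|=O\big(e^{-\nu\tau}+e^{-\nu(\tau_1-\tau)}+bh\big),\tag{14}$$

with a constant independent of $b$ and $\tau_1$.

Within a time $\nu^{-1}\log(1/h)$ of either endpoint, the integral of Eq. (14) is bounded independently of $b$, for small $h$. There $r$ changes by at most a bounded factor. On the rest of the interval $\alpha\beta=O((1+b)^2h^2)$, so by Eq. (13) $r$ changes by at most that order.

Since $r(0)=O(h)$, we obtain $r\le bh/2$ if $b$ is large and $h$ is small. By continuity, $r=O(h)$ and $\|w\|=O(h)$ up to $\tau_*$, even if $\tau_*=\infty$.

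*Step 4: the outcomes.* The errors in Eq. (13) are now at most $C_2h$. Put $\Lambda=2C_2/\nu$. Once $|\alpha|>\Lambda h$, the variable $\alpha$ keeps its sign and grows exponentially, so $\tau_*<\infty$. Moreover, $\dot X=2\alpha-2G(X)+O(h^{3/2})$. An exit at $\pm R$ therefore requires $\pm\alpha(\tau_*)\ge G(R)/2$.

Since $\alpha(0)=p_0-G(X_0)+O(h)$, this gives the exits in assertions 1 and 2. In the first case, Eq. (12) also gives $W(X)<2=W(0)$ for all $z$, so $X$ never reaches zero.

For assertion 3, let $\Theta=\int_0^\tau2G'\,d\tau$. Then $\alpha e^{-\Theta}=p_0-G(X_0)+O(h)$, so

$$\Theta(\tau_*)=\log(k_c/|k-k_c|)+O(1).$$

In particular $\tau_*=O(\log(1/h))$. Because $G'(X)-1=O(|\alpha|+|\beta|)$, Eq. (14) gives $\Theta(\tau_*)=2\tau_*+O(1)$. Finally, $z_*=h^{-5/2}\tau_*$.

For assertion 4 we use Ważewski's connectedness argument. Consider the kicks for which $\alpha$ exceeds $\Lambda h$ before $\tau_*$, and those for which it falls below $-\Lambda h$. These two sets are open, disjoint and nonempty, so some kick belongs to neither. For that kick $|\alpha|\le\Lambda h$ throughout, and no exit is possible. Equation (13) gives $\beta=O(e^{-\nu\tau}+h)$. Hence $G(X)=(\alpha-\beta)/2=O(h)$ for all $\tau\ge\nu^{-1}\log(1/h)$. ∎

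## VI. Discussion

The symmetric mode of the void lattice exists and is unique in its class all the way from the band edge to infinite frequency. It is always unstable, and its family sets the exact energy threshold for crossing the void. More generally, no positive mode with two or more humps is stable. For wide pulses the scattering transition is sharp to relative order $h$, the trapping length grows logarithmically as that window is approached, and permanent trapping occurs inside it. The stability of the 1-dip soliton at large $\lambda$ is a finite-size effect.

Several questions remain open. We have not located the lower end of the stable branch in Proposition 3, nor shown that the trapping kick is unique. We have also not treated the twisted modes, the wider dips, or the plane-wave transmittance of Ref. [7].
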